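# Stress concentration between many rigid particles: the two-body blow-up rates fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blow-up of stress between two rigid particles at distance $\delta$ is well understood in elasticity and in Stokes flow. We show that the two-body rates are false for clusters, and we find the exponents that replace them.

In elasticity the optimal rate is $\delta^{-3/4}$ instead of $\delta^{-1/2}$ in the plane. In space it is $\delta^{-1}|\log\delta|^{-1/2}$ instead of $\delta^{-1}|\log\delta|^{-1}$. Thirteen equal balls attain these rates. For clusters with comparable gaps we express the rate through the singular values of a rigidity matrix.

In planar Stokes flow the optimal exponent depends on the number of particles. For the stress it is always less than $5/4$, and it tends to $5/4$ exponentially fast. Two equal disks in a linear flow produce stress of order $\delta^{-1/2}$, whereas nine can produce at least $\delta^{-7/6}$.

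## 1. Introduction

### 1.1 The problem

A *configuration* $X$ consists of $N\ge2$ open convex particles $D_1,\dots,D_N\subset B_\rho\subset\mathbb R^n$ with disjoint closures, where $\rho\ge2$. Their boundaries have principal curvatures in $[1/\Lambda,\Lambda]$ and $C^6$ norms at most $\Lambda$. Put
$$\delta_{ij}=\operatorname{dist}(D_i,D_j),\qquad \delta=\min_{i\ne j}\delta_{ij}\le\tfrac12,\qquad \Omega=\mathbb R^n\setminus\bigcup\overline{D_i}.$$
Let $\mathcal E(u)$ be the symmetric gradient. We consider two models.

* **Elasticity** ($n=2,3$): $\sigma=\mathbb C\mathcal E(u)=\lambda(\operatorname{div}u)\mathrm{Id}+2\mu\mathcal E(u)$, with $\mu>0$ and $n\lambda+2\mu>0$.
* **Stokes flow** ($n=2$): $\operatorname{div}u=0$ and $\sigma=\mathbb C\mathcal E(u)-p\,\mathrm{Id}$, with $\mathbb C=2\mu>0$.

The *background* $U$ is an entire solution of the homogeneous system. The field $u$ minimizes $\int_{\mathbb R^n}\mathbb C\mathcal E(u-U):\mathcal E(u-U)$ among fields with $\nabla(u-U)\in L^2$ and $\mathcal E(u)=0$ in every particle. In the Stokes case the fields are also divergence free. Thus $\operatorname{div}\sigma=0$ in $\Omega$, and each particle moves rigidly, free of net force and torque. For two equal disks in a linear Stokes flow this is the problem of Ammari, Kang, Kim and Yu [2].

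We write $[U]=\|\nabla U\|_{L^2(B_{4\rho})}$. Unless a set is specified, suprema and oscillations are taken over $\Omega\cap B_{2\rho}$. Constants, including those in $\lesssim$ and $\approx$, depend only on $N,\Lambda,\rho$ and the moduli unless stated otherwise. Set
$$\kappa=\kappa(\delta)=\delta^{-1/2}\ \ (n=2),\qquad \kappa=\kappa(\delta)=|\log\delta|\ \ (n=3).$$

### 1.2 Previous results

For two perfect conductors the optimal gradient bound is $1/(\delta\kappa)$ [3, 4]. Bao, Li and Yin [5] proved the same bound for any finite number of conductors.

For two rigid elastic inclusions, Bao, Li and Li [6, 7] proved the bound $1/(\delta\kappa)$. Kang and Yu [14] and Li [15] showed that it is optimal.

For two equal disks in a linear Stokes flow, the stress has order $\delta^{-1/2}$ [2]. For two convex particles and general data, Li and Xu [17] proved $|\nabla u|\lesssim\delta^{-1/2}$, which is optimal, and $\operatorname{osc}p\lesssim\delta^{-1}$. Later work treats three-dimensional flow [18], higher derivatives [11], and cavities and finite stiffness [19].

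All these results for systems concern two particles. The usual reason for isolating a pair is that concentration takes place locally, in one narrow gap; see the surveys [12, 13]. For many particles, network approximations [8, 9] describe the total dissipation. To my knowledge, the optimal pointwise rates for many particles were not known.

### 1.3 Results

Call $X$ a *single-scale cluster* if there is a connected graph on $\{1,\dots,N\}$ with $\delta_{ij}\le\Lambda\delta$ on its edges and $\delta_{ij}\ge1/\Lambda$ for all other pairs. Throughout, $A$ is any fixed nonzero symmetric trace-free $2\times2$ matrix. Constants in statements about $U=Ax$ may depend on $A$.

**Theorem 1 (planar Stokes flow).**

(a) *Every configuration satisfies*
$$\|\nabla u\|_\infty+\delta^{1/2}\operatorname{osc}p\le C\,\delta^{-\frac34+\frac1{5^{N-1}-1}}\,[U].$$
*For single-scale clusters the right side can be replaced by $C\delta^{-1/2}[U]$.*

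(b) *Let $k\ge1$ and $U=Ax$. For every small $\delta$ there is a configuration of at most $5k+4$ disks of unit diameter, with minimal gap $\delta$ and inside a ball independent of $\delta$, such that*
$$\|\nabla u\|_\infty\ge c\,\delta^{-\frac34+\frac1{4\cdot3^k}},\qquad \operatorname{osc}p\ge c\,\delta^{-\frac54+\frac1{4\cdot3^k}}.$$

Thus $3/4$ and $5/4$ are the best exponents valid for all $N$, and no fixed number of particles attains them. For $N=2$, part (a) gives the rates of [17].

**Theorem 2 (elasticity).**

(a) *Every configuration satisfies*
$$\|\nabla u\|_\infty\le \frac{C[U]}{\delta\sqrt\kappa}=C[U]\cdot\begin{cases}\delta^{-3/4},&n=2,\\ \delta^{-1}|\log\delta|^{-1/2},&n=3.\end{cases}$$

(b) *For every small $\delta$ there are $13$ balls of unit diameter, with minimal gap $\delta$ and inside a fixed ball, and a background with $[U]\le1$, such that $\|\sigma\|_\infty\ge c/(\delta\sqrt\kappa)$. For $n=2$ the same lower bound holds with $U=Ax$ and at most $14$ disks.*

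The next theorem gives the rate for an individual cluster. Let $z_e$ be the midpoint of the shortest segment across the edge $e=ij$. The *rigidity matrix* $R$ sends a list $W=(W_1,\dots,W_N)$ of rigid displacements to $\big((W_i-W_j)(z_e)\big)_e$. Let $s_1,s_2,\dots$ be its singular values, for the Euclidean norm of the coefficients.

In the plane, call a particle *exposed* if it borders the unbounded component of the complement of the particles and these segments.

**Theorem 3 (elasticity).** *For single-scale clusters and small $\delta$,*
$$\sup_{[U]\le1}\|\sigma\|_\infty\lesssim\frac{\Phi}{\delta},\qquad \Phi=\max_j\frac{s_j}{1+\kappa s_j^2}.$$
*The reverse inequality holds if $n=3$, or if $n=2$ and every particle is exposed.*

The two-body rate $1/(\delta\kappa)$ therefore persists when the nonzero singular values are bounded below, for instance when the graph is a tree. The worst rate comes from a singular value of order $\kappa^{-1/2}$. In the plane every exponent in $[1/2,3/4]$ occurs (Section 5.2).

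The mechanism is leverage. In a resistor network no edge carries more than the total injected current. In a nearly singular mechanical framework, a bounded load can create very large contact forces. Lever effects are familiar in the physics of jamming [10]. Here we determine how much leverage the material in the gaps allows.

We do not determine the exact Stokes exponent for each $N\ge3$, and we do not treat three-dimensional Stokes flow. The particle counts are not claimed to be minimal.

## 2. Estimates in one gap

### 2.1 A common formulation

In elasticity put $m=1$ and $f=u$. In Stokes flow put $m=2$, and let $f$ be the stream function on the whole plane, so that $u=\nabla^\perp f$. Let $F$ correspond to $U$ in the same way, and write $\mathcal E[f]=\mathcal E(u)$.

Let $\mathcal R$ be the kernel of $\mathcal E[\cdot]$. It is the space of rigid displacements if $m=1$, and $\operatorname{span}\{1,x_1,x_2,|x|^2\}$ if $m=2$. Define
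$$\mathcal H=\{g\in H^m_{\rm loc}:\nabla^mg\in L^2(\mathbb R^n)\},\qquad \langle f,g\rangle=\int\mathbb C\mathcal E[f]:\mathcal E[g].$$
Modulo polynomials of degree less than $m$, this is a Hilbert space, and $\|g\|\approx\|\nabla^mg\|_{L^2}$. The associated operator $\mathcal L$ is minus the Lamé operator, or $\mu\Delta^2$.

If $g$ agrees on each $D_i$ with an element of $\mathcal R$, we denote the list of these elements by $V(g)\in\mathcal R^N$. Let $\mathcal V$ be the space of such $g\in\mathcal H$. The solution is characterized by its rigidity on the particles and by $f-F\perp\mathcal V$.

We normalize $[U]\le1$. Subtracting a polynomial from $F$ and cutting it off around $B_\rho$ gives a competitor. Hence $\|f-F\|\lesssim1$. After subtracting a polynomial of degree less than $m$, we also have $|V(f)|\lesssim1$.

### 2.2 Necks

Fix small constants $r_0$ and $d_0\le r_0^2$. For a pair $e=ij$ with $\delta_e<d_0$, take coordinates centered at $z_e$, with the $x_n$-axis along the shortest segment and pointing towards $D_i$. The facing boundaries are graphs $x_n=h_\pm(x')$, and
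$$h:=h_+-h_-\approx\delta_e+|x'|^2,\qquad |h_\pm|\le h,\qquad|\nabla h_\pm|\lesssim h^{1/2}.$$
Define the *necks* $G_e(r)=\{|x'|<r,\ h_-<x_n<h_+\}$, and put $G_e=G_e(2r_0)$.

The interior ball condition prevents a point from being very close to three particles. So the sets $G_e(3r_0)$ are disjoint and meet no particle. By uniform convexity, every point of $\Omega\setminus\bigcup G_e(r_0)$ is the center of a ball of fixed radius that meets at most one particle. Standard elliptic estimates [1] apply uniformly there.

In a neck let $t=(x_n-h_-)/h$. Put $\chi=t$ if $m=1$, and $\chi=3t^2-2t^3$ if $m=2$. A partition of unity gives functions $\chi_i\in W^{m,\infty}$, supported in $B_{2\rho}$, with the following properties:

* $\chi_i=1$ on $D_i$, and $\chi_i=0$ on the other particles.
* In $G_{ij}(3r_0)$ we have $\chi_i=\chi$ and $\chi_j=1-\chi$, and the other cutoffs vanish.
* Their derivatives up to order $2m$ are bounded in $\Omega\setminus\bigcup G_e(r_0)$.

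For $W\in\mathcal R^N$ define the lifting $IW=\sum\chi_iW_i$. In a neck, $IW=W_j+\chi\zeta$, where $\zeta=\zeta_e=W_i-W_j$.

To each $\zeta$ we attach a profile $\Theta_\zeta$ and an energy $Q_e(\zeta)$. In elasticity, write $\zeta=b+Mx$ with $M$ skew, and put
$$\Theta_\zeta=|b|h^{-1}+|M|h^{-1/2},\qquad Q_e(\zeta)=\kappa(\delta_e)|b|^2+|M|^2.$$
In Stokes flow, write $\zeta=q+ax_1+bx_2+\omega|x|^2$, and put
$$\Theta_\zeta=|q|h^{-2}+|a|h^{-3/2}+(|b|+|\omega|)h^{-1},$$
$$Q_e(\zeta)=\delta_e^{-5/2}q^2+\delta_e^{-3/2}a^2+\delta_e^{-1/2}(b^2+\omega^2).$$
These are the lubrication scalings for through-flow, squeezing, sliding and rolling; compare [9]. Since $|\nabla^l\chi|\lesssim h^{-l}$,
$$|\nabla^l(\chi\zeta)|\lesssim h^{m-l}\Theta_\zeta\quad(l\le2m),\qquad\int_{G_e(3r_0)}\Theta_\zeta^2\lesssim Q_e(\zeta).\tag{2.1}$$
In particular, $\|IW\|^2\lesssim|W|^2+\sum_eQ_e(\zeta_e)$.

The following Saint-Venant estimate uses the energy iteration of [16, 6].

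**Lemma 4.** *Let $g\in H^m(G_e(3r_0))$ vanish on both walls, together with its derivatives of order less than $m$. Suppose $|\mathcal Lg|\le h^{-m}\Theta$, where $\Theta$ is a nonnegative combination of powers $h^s$ with $|s|\le5$. Then, in $G_e$,*
$$|\nabla^{m+l}g|\lesssim h^{-l}\big(\Theta+h^5\|\nabla^mg\|_{L^2}\big),\qquad0\le l<m.$$
*This also holds when $\delta_e=0$.*

*Proof.* Define
$$E_y(t)=h(y)^{-n}\int_{G_e(3r_0)\cap\{|x'-y|<t\,h(y)\}}|\nabla^mg|^2,\qquad a(y)=E_y(1)^{1/2}.$$
Let $T$ be a large integer and $|y|\le r_0$. If $r_0$ is small in terms of $T$, then $(T+2)h(y)\le r_0$. Moreover, each $h^s$ with $|s|\le5$ varies by a factor at most $2$ on $|x'-y|\le(T+2)h(y)$.

Test the equation with $g$ times a cutoff in $x'$ between the radii $th(y)$ and $(t+1)h(y)$. The Poincaré inequality on vertical segments gives, for $1\le t\le T$,
$$E_y(t)\le C\big(E_y(t+1)-E_y(t)\big)+C_T\Theta(y)E_y(t+1)^{1/2}.$$
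Here $C$ is independent of $T$ and $r_0$. Hence $E_y(t)\le\gamma E_y(t+1)+C_T\Theta(y)^2$ with a fixed $\gamma<1$. Iteration and a covering argument yield
$$a(y)^2\le C\gamma^TT^{n-1}\sup_{|y'-y|\le(T+1)h(y)}a(y')^2+C_T\Theta(y)^2.$$
Fix $T$ so that $C\gamma^TT^{n-1}\le1/16$, and then fix $r_0$.

Let $S$ be the supremum of $a/(\Theta+h^5\|\nabla^mg\|_{L^2})$ over $|y|\le2r_0$. This ratio is bounded by a constant for $|y|\ge r_0$. Therefore $S\le S/2+C$, and $S\lesssim1$. If $\delta_e=0$, first add $\tau h^{-5}$ to the denominator to make $S$ finite, and then let $\tau\to0$.

Finally, rescale each cell by $h(y)$ and apply the boundary $W^{2m,p}$ estimate [1] with $p>n$. ∎

**Lemma 5.** *Let $f\in H^m_{\rm loc}$ equal $W_i,W_j\in\mathcal R$ on $D_i,D_j$. Put $\zeta=W_i-W_j$ and $J=\|\nabla^mf\|_{L^2(B_1(z_e))}$. Then $Q_e(\zeta)\lesssim J^2$. For Stokes flow, more precisely,*
$$Q_e(\zeta)\lesssim\int_{G_e(\sqrt{\delta_e})}|\nabla^2(f-W_j)|^2.\tag{2.2}$$
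*If also $\mathcal Lf=0$ in $G_e(3r_0)$, then in $G_e$*
$$|\nabla^{m+l}(f-W_j)|\lesssim h^{-l}(\Theta_\zeta+h^5J),\qquad 0\le l<m.\tag{2.3}$$

*Proof.* The constant tensors $\nabla^mW_i$ and $\nabla^mW_j$ are $O(J)$.

In elasticity, integration along a vertical segment gives
$$|b|^2/h\lesssim|M|^2+\int|\partial_n(f-W_j)|^2\,dx_n.$$
Integrate in $x'$ and use $\int h^{-1}dx'\approx\kappa(\delta_e)$.

For Stokes flow, vertical integration gives, on the upper wall,
$$h^{-1}|\partial_2\zeta|^2+h^{-3}|\zeta|^2\lesssim\int|\partial_2^2(f-W_j)|^2\,dx_2.$$
Let $J_1$ be the right side of (2.2). Integrating over $|x_1|<\sqrt{\delta_e}$, where $h\approx\delta_e$, we obtain
$$\delta_e^{-1/2}b^2+\delta_e^{-3}\int_{|x_1|<\sqrt{\delta_e}}(q+ax_1+\omega x_1^2)^2dx_1\lesssim J_1+\delta_e^{3/2}\omega^2.$$
By scaling, the left side is comparable to $Q_e(\zeta)$. The last term is absorbed because $d_0$ is small.

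For (2.3), apply Lemma 4 to $f-W_j-\chi\zeta$ and use (2.1). ∎

**Proof of Theorem 2(a).** Lemma 5 gives $|b|\lesssim\kappa(\delta_e)^{-1/2}$ and $|M|\lesssim1$. So in $G_e$,
$$|\nabla u|\lesssim|b|/\delta_e+\delta_e^{-1/2}\lesssim1/(\delta\sqrt\kappa).\tag{2.4}$$
Outside the necks $|\nabla u|\lesssim1$. ∎

This argument is local. It bounds $|\nabla u(x)|$ by $C(\delta\sqrt\kappa)^{-1}\|\nabla u\|_{L^2(B_3(x))}$, with $C$ independent of $N$ and of any outer boundary condition.

For Stokes flow we have $|\nabla p|\lesssim|\nabla^3f|\lesssim h^{-1}\Theta_\zeta+1$. Integrating along the midline of the neck and along vertical segments gives
$$\sup_{G_e}|\nabla u|+\delta_e^{1/2}\operatorname{osc}_{G_e}p\lesssim\delta_e^{-3/4}Q_e(\zeta_e)^{1/2}+1.\tag{2.5}$$
Outside the necks $|\nabla u|+|\nabla p|\lesssim1$. Any two fluid points in $B_{2\rho}$ are joined by a path of bounded length: follow the straight segment, and go around each particle along its boundary. Consequently
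$$\operatorname{osc}p\lesssim1+\sum_e\operatorname{osc}_{G_e}p.\tag{2.6}$$

## 3. Welding, and the Stokes upper bound

Let $\mathcal P$ be a partition of the particles into blocks. Let $\mathcal R_{\mathcal P}\subset\mathcal R^N$ consist of the lists that are constant on each block, and put $|W|_{\mathcal P}=\operatorname{dist}(W,\mathcal R_{\mathcal P})$.

The *welded solution* $f^{\mathcal P}$ minimizes $\|g-F\|$ subject to $V(g)\in\mathcal R_{\mathcal P}$. As before, $\|f^{\mathcal P}-F\|\lesssim1$. Define the *load* and the *correction* by
$$L(W)=-\langle f^{\mathcal P},IW\rangle,\qquad v=f-f^{\mathcal P}\in\mathcal V.$$
Within a block, $v$ and $f$ have the same relative motions $\zeta_e$.

**Lemma 6.** *Suppose that distinct blocks are at distance at least $d'$, where $d'\le1$. Then*
$$\langle v,g\rangle=L(V(g))\quad(g\in\mathcal V),\qquad|L(W)|\lesssim(d')^{-5/4}|W|_{\mathcal P}.\tag{3.1}$$

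*Proof.* The function $g-IV(g)$ vanishes on the particles, and $IV(g)$ has compact support. Hence
$$\langle v,g\rangle=\langle F-f^{\mathcal P},g\rangle=\langle F-f^{\mathcal P},IV(g)\rangle=L(V(g)).$$
Minimality of $f^{\mathcal P}$ also shows that $L=0$ on $\mathcal R_{\mathcal P}$.

In a neck inside a block, (2.3) with $\zeta=0$ gives
$$|\mathcal E[f^{\mathcal P}]|\lesssim h^5.\tag{3.2}$$
Such a neck contributes $O(|W|)$ to $L(W)$, as does the region outside the necks. By Cauchy–Schwarz, a neck between blocks contributes at most $CQ_e(W_i-W_j)^{1/2}\lesssim(d')^{-5/4}|W|$. ∎

**Proof of Theorem 1(a).** By (2.5) and (2.6) we may assume that $\delta$ is small.

Suppose that each block of $\mathcal P$ is connected by gaps at most $d<d_0$, and that distinct blocks are at distance at least $d'$. Across a connecting gap, Lemma 5 applied to $v$ gives $|\zeta_e|\lesssim d^{1/4}\|v\|$. Thus $|V(v)|_{\mathcal P}\lesssim d^{1/4}\|v\|$. Taking $g=v$ in (3.1), we get
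$$\|v\|\lesssim d^{1/4}(d')^{-5/4}.\tag{3.3}$$

We choose the scales by pigeonholing. For $0\le l\le N-1$ put
$$\alpha_l=\frac{5^l-1}{5^{N-1}-1}.$$
Let $\mathcal P_l$ be the partition into components of the graph $\{\delta_{ij}\le\delta^{\alpha_l}\}$. These $N$ partitions are successively finer, and each has between $1$ and $N-1$ blocks. So $\mathcal P_l=\mathcal P_{l+1}$ for some $l\le N-2$.

Apply (3.3) with $d=\delta^{\alpha_{l+1}}$ and $d'=\delta^{\alpha_l}$. Every neck inside a block then satisfies
$$Q_e(\zeta_e)^{1/2}\lesssim\|v\|\lesssim\delta^{(\alpha_{l+1}-5\alpha_l)/4}=\delta^{1/(5^{N-1}-1)}.$$
Every other neck has $Q_e(\zeta_e)\lesssim1$ and $\delta_e\ge\delta^{\alpha_l}\ge\delta^{1/5}$. Now (2.5) and (2.6) give the first assertion.

For a single-scale cluster use one block, with $d=\Lambda\delta$ and $d'=1$. ∎

## 4. Exciting a prescribed motion

The lower bounds require the load to do nonzero work on a given motion. We prove this with a dual field and unique continuation. An argument of this kind is used for two cavities in [19].

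Consider a family or sequence of configurations whose particles converge, as $\delta\to0$, to particles $D_i^*$ that may touch. Let $Z$ be the finite set of contact points. Let $\mathcal P$ be the partition given by the components of $K=\bigcup\overline{D_i^*}$.

Let $\mathcal V_*\subset\mathcal H$ consist of the functions that agree with a single element of $\mathcal R$ on each component of $K$. Let $f_*$ be the corresponding welded solution. Let $\eta_r$ be a standard cutoff, equal to $1$ within distance $r$ of $Z$ and to $0$ beyond distance $2r$.

**Lemma 7.** *For fixed $F$, the loads converge to a functional depending only on $F$ and the limit configuration:*
$$L(W)\to L_*(W)=\lim_{r\to0}\langle F-f_*,w_r\rangle.$$
*Here $w_r\in\mathcal H$ is any function equal to $(1-\eta_r)W_i$ on each $D_i^*$.*

*Proof.* Functions that agree with an element of $\mathcal R$ in a neighborhood of each component are dense in $\mathcal V_*$. To see this, it suffices to approximate a function $g$ vanishing on $K$. Such a $g$ vanishes on a fixed fraction of each small ball about a contact point, so the Poincaré inequality gives $\eta_rg\to0$ in $H^m$. Away from $Z$ the boundary is smooth, and the usual approximation applies to $(1-\eta_r)g$.

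Each function in this dense class is an admissible variation of $f^{\mathcal P}$ for small $\delta$. Hence $f^{\mathcal P}-F\rightharpoonup f_*-F$ in $\mathcal H$.

The pairing in the statement depends only on the particle values of $w_r$. Choose $w_r\in C_c^\infty$ equal to $(1-\eta_r)W_i$ near each $\overline{D_i^*}$. For small $\delta$, the function $(1-\eta_r)IW-w_r$ vanishes on all particles. By (3.2),
$$L(W)=-\langle f^{\mathcal P},w_r\rangle-\langle f^{\mathcal P},\eta_rIW\rangle=\langle F-f^{\mathcal P},w_r\rangle+O(r|W|).$$
Let $\delta\to0$ and then $r\to0$. ∎

**Lemma 8.** *Let $K$ be connected, and let $O$ be the unbounded component of its complement. Suppose that $\xi\in\mathcal R^N$ takes different values on two particles bordering $O$.*

(a) *There is a background with $L_*(\xi)\ne0$.*

(b) *Let $n=2$ and $U=Ax$. After rotating $(K,\xi)$ and adding at most one disk of unit diameter far from $K$, we have $L_*(\xi)\ne0$. The added disk forms its own block, and $\xi=0$ on it.*

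*Proof.* **Step 1: the dual field.** Let $P$ be the orthogonal projection onto the space $\mathcal V_*$ of $K$ alone. Using the lifting of the limit configuration, put
$$w_r=(1-\eta_r)I\xi,\qquad w^r=w_r-Pw_r.$$

Let $H$ be an $L^2$ tensor field supported outside a fixed neighborhood of $Z$. Let $g_H\in\mathcal V_*$ solve $\langle g_H,g\rangle=\int H\cdot\nabla^mg$ for all $g\in\mathcal V_*$. Then
$$\int H\cdot\nabla^mw^r=\int H\cdot\nabla^mw_r-\langle g_H,w_r\rangle.$$
Lemma 4, with a smaller $r_0$, gives $|\mathcal E[g_H]|\le Ch^5\|H\|_{L^2}$ near $Z$. Also $|\nabla^mw_r|\le Ch^{-m}$ there. So the right side is at most $C\|H\|_{L^2}$, uniformly in $r$.

Thus $\nabla^mw^r$ is bounded in $L^2$ outside every neighborhood of $Z$. After subtracting polynomials of degree less than $m$, a subsequence converges weakly in $H^m_{\rm loc}(\mathbb R^n\setminus Z)$ to some $w$. It satisfies $\mathcal Lw=0$ off $K$, and $w=\xi_i-\gamma$ on $D_i^*$, with one $\gamma\in\mathcal R$ for all $i$.

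The strain $\mathcal E[w]$ does not vanish identically near infinity. Otherwise, by analyticity, $w$ would agree in $O$ with one element of $\mathcal R$. Comparing traces of order less than $m$ would then give $\xi_i=\xi_j$ for all particles bordering $O$.

**Step 2: reciprocity.** Let $\vartheta_0\in C_c^\infty$ equal $1$ on $B_{2\rho}$. Add a distant disk $S$, and let $f_*$ now be the welded solution for $K\cup S$. Let $\vartheta$ be a translate of a fixed cutoff, equal to $1$ near $S$, with support disjoint from that of $\vartheta_0$.

We have $F-f_*-\vartheta_0F\in\mathcal V_*$, and this space is orthogonal to $w^r$. Also, $(1-\vartheta)Pw_r$ is an admissible variation of $f_*$, and $\vartheta Pw_r=-\vartheta w^r$. Splitting $w_r=w^r+Pw_r$ therefore gives
$$\langle F-f_*,w_r\rangle=\langle\vartheta_0F,w^r\rangle+\langle f_*-F,\vartheta w^r\rangle.$$
The function $\mathcal L(\vartheta_0F)$ is supported away from $K$. So we can pass to the limit:
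$$L_*(\xi)=L_0(F)+\langle f_*-F,\vartheta w\rangle,\qquad L_0(F):=\int\mathcal L(\vartheta_0F)\cdot w.\tag{4.1}$$
Without the added disk, the same computation gives $L_*(\xi)=L_0(F)$.

**Step 3: proof of (a).** Suppose that $L_0$ vanishes on all entire solutions. Take a smooth tensor field $H$ with compact support outside a very large ball. Let $F_H\in\mathcal H$ solve $\langle F_H,g\rangle=\int H\cdot\nabla^mg$ for all $g\in\mathcal H$. Since $(1-\vartheta_0)F_H\in\mathcal V_*$,
$$\int H\cdot\nabla^mw=\lim\langle\vartheta_0F_H,w^r\rangle=L_0(F_H).$$
The Taylor polynomials of $F_H$ at $0$ are entire solutions, and they converge smoothly to $F_H$ on $\operatorname{supp}\vartheta_0$. Hence $L_0(F_H)=0$. So $\nabla^mw=0$ near infinity, contradicting Step 1.

**Step 4: proof of (b).** Rotating the configuration is equivalent to rotating $A$. Let $F_B$ denote the background with constant strain $B$. If $L_0(F_{A'})\ne0$ for some rotation $A'$ of $A$, no extra disk is needed. Assume that all these numbers vanish.

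The multipole expansion of the exterior solution $w$ gives
$$\mathcal E[w](x)=E(x)+O(|x|^{-\ell-1}),$$
where $E\not\equiv0$ is homogeneous of some degree $-\ell<0$. The trace-free part of $E$ is not identically zero. This is clear for Stokes flow. In elasticity, $E=\tau\,\mathrm{Id}$ and $\operatorname{div}\mathbb CE=0$ would force $\tau$ to be constant, hence zero.

Choose a unit vector $\nu$ and a rotation $A'$ of $A$ such that $A':E(\nu)\ne0$. Take $F=F_{A'}$, center $S$ at $t\nu$, and let $t\to\infty$.

Let $g_B\in\mathcal H$ be the disturbance caused by a single disk at the origin in the background $F_B$. Cutting off separately near $K$ and near $S$ bounds $\|f_*-F\|$ uniformly in $t$. Every weak limit of $(f_*-F)(t\nu+\cdot)$ solves the single-disk problem. So this family converges weakly to $g_{A'}$.

By Korn's inequality, $t^\ell w(t\nu+\cdot)\to F_{E(\nu)}$ in $H^m_{\rm loc}$ modulo $\mathcal R$. Adding an element of $\mathcal R$ to $w$ does not change the last pairing in (4.1). Therefore
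$$t^\ell L_*(\xi)\to\langle g_{A'},\vartheta F_{E(\nu)}\rangle=-\langle g_{A'},g_{E(\nu)}\rangle=-c\,A':E(\nu)\ne0,$$
where $\vartheta$ is now centered at the origin. The first equality holds because $\vartheta F_B+g_B$ is rigid on the disk. The second holds with $c>0$ because $\langle g_B,g_{B'}\rangle$ is a positive definite rotation-invariant symmetric form and $A'$ is trace-free. Fix $t$ large. ∎

## 5. Elasticity

### 5.1 Proof of Theorem 3

Let $V=V(f)$ and $(b_e)=RV$. Since $\chi$ is affine in $x_n$,
$$\nabla\chi=h^{-1}\mathbf e_n+O(h^{-1/2}),\qquad|\nabla^2\chi|\lesssim h^{-3/2}.$$
Hence $|\mathcal L(\chi\zeta_e)|\lesssim h^{-1}(|b_e|h^{-1/2}+1)$, and Lemma 4 gives
$$|\nabla(u-IV)|\lesssim|b_e|h^{-1/2}+1\quad\text{in }G_e.\tag{5.1}$$
In a neck, $\mathcal E(IV)=\operatorname{sym}(\zeta_e\otimes\nabla\chi)$. So for small $\delta_e$,
$$|\sigma(z_e)|\ge c|b_e|/\delta_e-C.\tag{5.2}$$
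The largest singular value of $R$ is comparable to $1$. Thus
$$\Phi/\delta\gtrsim1/(\delta\kappa)\gtrsim\delta^{-1/2}.\tag{5.3}$$

**Upper bound.** Define the symmetric form
$$\mathcal B(b,b')=\sum_e\int_{G_e}\mathbb C\operatorname{sym}(b_e\otimes\nabla\chi):\operatorname{sym}(b'_e\otimes\nabla\chi).$$
It satisfies $\mathcal B(b,b)\approx\kappa|b|^2$. We claim that
$$|\mathcal B(RV,RW)|\lesssim|W|\qquad(W\in\mathcal R^N).\tag{5.4}$$

To prove this, expand the identity $\langle u,IW\rangle=0$. The region outside the necks contributes $O(|W|)$. In a neck, the terms other than those in $\mathcal B(RV,RW)$ are of three kinds.

* By (5.1), $u-IV$ contributes at most $C|W|\int(|b_e|h^{-1/2}+1)\,dx'$. This is $O(|W|)$, since $h^{-1/2}$ is integrable uniformly in $\delta$ if $n=3$, and $|b_e|\lesssim\delta^{1/4}$ if $n=2$.
* The product of the two rotation terms contributes $O(|W|)$, since $|x||\nabla\chi|\lesssim h^{-1/2}$.
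* Up to $O(|W|)$, the translation–rotation terms are combinations of the components of $\int_{|x'|<2r_0}x'h^{-1}dx'$, with coefficients $O(|W|)$. This integral is bounded because $h(x')-h(-x')=O(|x'|^3)$.

This proves (5.4).

Split $V=V^-+V^+$ according to the singular values $s\le\kappa^{-1/2}$ and $s>\kappa^{-1/2}$, with $\ker R$ included in the first part. In the first range $s\le2\Phi$, and in the second $1/s\le2\kappa\Phi$. Since $|V|\lesssim1$,
$$|RV^-|\lesssim\Phi,\qquad|V^+|\le2\kappa\Phi|RV|.$$
By (5.4),
$$\kappa|RV|^2\lesssim\mathcal B(RV,RV^-)+\mathcal B(RV,RV^+)\lesssim\kappa\Phi|RV|.$$
So $|RV|\lesssim\Phi$. The upper bound follows from (2.4) and (5.3).

**Lower bound.** Weld all particles into one block. For small $\delta$,
$$\sup_{[U]\le1}|L(W)|\gtrsim|W|\qquad(W\perp\mathcal R_{\mathcal P}).\tag{5.5}$$
Otherwise there would be configurations with $\delta\to0$, and unit vectors $W\perp\mathcal R_{\mathcal P}$, for which the supremum tends to zero. Pass to a convergent subsequence. The limit set $K$ is connected, and every limit particle borders $O$. For $n=2$ this follows from exposure. For $n=3$ the complement of $K$ is connected, since a particle boundary minus finitely many points is connected. Lemmas 7 and 8(a) now give a contradiction.

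The loads with $[U]\le1$ form a symmetric convex set. By (5.5), this set contains a ball of fixed radius in the dual of $\mathcal R_{\mathcal P}^\perp$.

Let $\xi$ be a unit right singular vector whose singular value $s$ attains $\Phi$. Then $\xi\perp\mathcal R_{\mathcal P}$, so we can choose $U$ with $[U]\le1$ and $L(W)=c\,\xi\cdot W$. By (3.1) and (2.1),
$$c=\langle v,I\xi\rangle\lesssim\|v\|(1+\kappa s^2)^{1/2},\qquad\|v\|^2=c\,\xi\cdot V(v).$$
Therefore
$$|RV|=|RV(v)|\ge s\,|\xi\cdot V(v)|\gtrsim\Phi.$$
Inequalities (5.2) and (5.3) finish the proof. ∎

### 5.2 Proof of Theorem 2(b)

**The configuration.** For small $\theta>0$, define acute angles $\alpha,\beta$ by $\cos\beta=4/5$ and $\cos\alpha=\cos\theta-4/5$. Eight consecutive sides of length $1+\delta$, with directions
$$-\theta,\quad0,\quad\theta,\quad\pi-\alpha,\quad\pi-\beta,\quad\pi,\quad\pi+\beta,\quad\pi+\alpha,$$
form a convex octagon. At $\theta=\delta=0$ its vertices are
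$$(\pm\tfrac12,0),\quad(\pm\tfrac32,0),\quad(\pm\tfrac{13}{10},\tfrac{\sqrt{24}}5),\quad(\pm\tfrac12,\tfrac{\sqrt{24}+3}5).$$
Erect an equilateral triangle outward on each of the last five sides. Center a disk of unit diameter at each of the $13$ vertices.

The $18$ sides of this figure correspond to gaps equal to $\delta$. In the limit, all other distances between centers exceed $6/5$. So this is a single-scale cluster, and every disk is exposed.

Let $D_1,D_2$ be the disks near $(\mp\frac12,0)$, and call the other eleven disks the *frame*. Let $z_1,z_2,z_3$ be the midpoints of the first three sides. They span a triangle of area $\approx\theta$, and $|2z_2-z_1-z_3|\approx\theta$.

**The smallest singular value.** Suppose that three planar rigid displacements $\zeta_l=b_l+\omega_l(x-y_l)^\perp$ sum to zero. Then $\sum\omega_l=0$ and $\sum\omega_ly_l^\perp=\sum b_l$. For bounded $y_l$, Cramer's rule gives
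$$\max_l|\zeta_l|\lesssim\frac{\max_l|b_l|}{\operatorname{area}(y_1,y_2,y_3)}.$$
Apply this to the relative motions in each of the five triangles. Consecutive triangles share a disk, so any $W$ is constant on the frame up to $O(|RW|)$. Apply it once more to one frame disk, $D_1$ and $D_2$, with $y_l=z_l$. With the thirteen disks as one block, we obtain
$$|W|_{\mathcal P}\lesssim|RW|/\theta.\tag{5.6}$$

Conversely, let $\xi$ vanish on the frame, and put $\xi_1=(x-z_1)^\perp$ and $\xi_2=-(x-z_3)^\perp$. Then $|\xi|_{\mathcal P}\approx1$ and $|R\xi|=|2z_2-z_1-z_3|\approx\theta$. Thus the smallest nonzero singular value is comparable to $\theta$.

**Conclusion.** Choose $\theta=\kappa^{-1/2}$. Then $\Phi\approx\kappa^{-1/2}$, and Theorem 3 gives the planar lower bound. More generally, $\theta=\delta^a$ with $0<a\le1/4$ gives the exact rate $\delta^{-1/2-a}$.

For $n=3$, use balls with these coplanar centers. Reflection in their plane splits $R$ into two orthogonal blocks, one of which is the planar matrix. So $R$ again has a singular value $\approx\theta$, and Theorem 3 applies with $\theta=|\log\delta|^{-1/2}$.

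Finally let $n=2$, $U=Ax$ and $\theta=\delta^{1/4}$. Apply Lemma 8(b) to the limit configuration and the limit of $\xi$. After a fixed rotation and the addition of at most one fixed disk, Lemma 7 gives $|L(\xi)|\gtrsim1$. Since $\|I\xi\|\lesssim1$, (3.1) and (5.6) give
$$1\lesssim\|v\|^2\lesssim|V(v)|_{\mathcal P}\lesssim|RV|/\theta.$$
By (5.2), $\|\sigma\|_\infty\gtrsim\theta/\delta=\delta^{-3/4}$. ∎

## 6. A cascade of levers: proof of Theorem 1(b)

In Stokes flow a narrow gap strongly resists every relative motion, including rolling. A lever must therefore have wider gaps than the gap it loads. We place $k$ levers in series, each on its own scale.

Fix a small $\varepsilon>0$. Define $\tau_0=\delta^{1/4}$ and, for $1\le j\le k$,
$$\delta_j=\tau_{j-1}^{4/3},\qquad\tau_j=\varepsilon\delta_j^{1/4},\qquad\theta_j=\tau_{j-1}/\tau_j.\tag{6.1}$$
We let $\delta\to0$ with $\varepsilon$ fixed. Then all these numbers tend to zero, $\delta_j\ge\delta$, and
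$$\tau_k=c_\varepsilon\,\delta^{1/(4\cdot3^k)}.$$
Until $\varepsilon$ is chosen in Step 4, implicit constants are independent of $\varepsilon$, provided $\delta$ is small in terms of $\varepsilon$.

**Step 1: the configuration.** The limit centers are the $5k+3$ lattice points
$$(i,0),\ (i,2)\quad(-2k\le i\le0),\qquad(-2j,1)\quad(0\le j\le k).$$
Joining points at distance $1$ gives a ladder with $k$ square cells. We label the disks, which have unit diameter, by their limit centers.

Let $e_0$ be the edge from $(0,0)$ to $(0,1)$. In cell $j$, let $p_1,\dots,p_4$ be the centers of the disks labeled
$$(-2j,0),\quad(-2j,1),\quad(-2j+1,2),\quad(-2j+2,2).$$
Put $e_j=p_1p_2$ and $e_j'=p_3p_4$.

Let $\operatorname{pow}_j(p)$ be the power of a point $p$ with respect to the circle through $p_1,p_2,p_4$. This is the squared distance from $p$ to the center minus the squared radius. In the limit the circle has center $(-2j+\frac32,\frac12)$ and squared radius $\frac52$, so it also passes through $p_3$.

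We perturb the centers so that:

* the gaps at $e_j$ and $e_j'$ equal $\delta_j$, for $1\le j\le k$;
* the gaps at all other edges equal $\delta$;
* $\operatorname{pow}_j(p_3)=\theta_j$ in cell $j$.

This is done successively for $j=1,\dots,k$. Cell $j$ adds five centers. They are the interior vertices of a six-edge path whose ends are already placed. The differentials of the six lengths are independent, because the path is not straight. Moving $p_3$ vertically preserves these lengths to first order and changes $\operatorname{pow}_j(p_3)$ at rate $3$.

The seven constraints therefore have independent differentials. The implicit function theorem gives the required centers, and they converge to the lattice points.

**Step 2: the levers.** For an edge $e$, let $Y_e\subset\mathcal R$ be the plane $\{q=a=0\}$ of sliding and rolling motions. In cell $j$ put
$$c_p(x)=|x-p|^2-\big(\tfrac{1+\delta_j}2\big)^2.$$
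In the coordinates of the neck $e_j$, the functions $c_{p_1},c_{p_2}$ are $|x|^2\pm(1+\delta_j)x_2$. The same computation applies to $e_j'$. Hence
$$Y_{e_j}=\operatorname{span}\{c_{p_1},c_{p_2}\},\qquad Y_{e_j'}=\operatorname{span}\{c_{p_3},c_{p_4}\}.$$

Write $p_3=\beta_1p_1+\beta_2p_2+\beta_4p_4$ with $\beta_1+\beta_2+\beta_4=1$. Then $(\beta_1,\beta_2,\beta_4)\to(-\frac12,1,\frac12)$. Since $c_p-\operatorname{pow}_j(p)$ is affine in $p$,
$$c_{p_3}=\beta_1c_{p_1}+\beta_2c_{p_2}+\beta_4c_{p_4}+\theta_j.\tag{6.2}$$
The functions $1,c_{p_1},c_{p_2},c_{p_4}$ form a uniformly nondegenerate basis of $\mathcal R$. Let $\ell_j(w)$ be the coefficient of $1$ in the expansion of $w$. As in (6.2), $\ell_j(c_p)=\operatorname{pow}_j(p)$ for every $p$.

By (6.2), $\mathcal R=Y_{e_j}\oplus Y_{e_j'}$. The projection $\Pi_j$ onto the first summand along the second satisfies
$$\Pi_jw=\theta_j^{-1}\ell_j(w)\,\xi_j+O(|w|),\qquad\xi_j=-\beta_1c_{p_1}-\beta_2c_{p_2}.\tag{6.3}$$

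Put $\xi_0=|x-z_{e_0}|^2$. In the limit this is the average of the functions $c_p$ at the two ends of $e_0$. Both ends of $e_{j-1}$ have limiting power $-2$ with respect to circle $j$. Thus
$$\ell_1(\xi_0)\to-2,\qquad\ell_j(\xi_{j-1})\to\tfrac12(-2)-(-2)=1\quad(j\ge2).$$
Define $w_0=\tau_0\xi_0$ and $w_j=\Pi_jw_{j-1}$. By (6.1) and (6.3),
$$w_j=\tau_j\big(-2\xi_j+o(1)\big)\qquad(j\ge1).$$

Divide the disks into the bottom row and the *arms*
$$\mathcal A_0=\{(0,1),(0,2)\},\qquad\mathcal A_j=\{(-2j,1),(-2j,2),(-2j+1,2)\}.$$
Let $W=0$ on the bottom row and $W=w_j$ on $\mathcal A_j$. The only nonzero relative motions are $w_0$ at $e_0$, $w_j\in Y_{e_j}$ at $e_j$, and $w_j-w_{j-1}\in Y_{e_j'}$ at $e_j'$. Consequently
$$|W|\lesssim\tau_k,\qquad\sum_{e\ne e_0}Q_e(\zeta_e)\lesssim\sum_{j=1}^k\delta_j^{-1/2}\tau_j^2\lesssim\varepsilon^2.\tag{6.4}$$

The vector $W/\tau_k$ converges to a motion that is nonzero on $\mathcal A_k$ and zero elsewhere. Neither this motion nor the limit configuration depends on $\varepsilon$. The disks $(-2k,0)$ and $(-2k,1)$ border the unbounded component.

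Apply Lemmas 8(b) and 7. After a fixed rotation and the addition of at most one fixed disk, the background $U=Ax$ gives
$$|L(W)|\ge c_0\tau_k,\tag{6.5}$$
with $c_0>0$ independent of $\varepsilon$. Here the ladder is one block of $\mathcal P$.

**Step 3: the correction is small.** We claim that
$$\|v\|\lesssim\tau_k.\tag{6.6}$$

Take any $V'\in\mathcal R^N$ whose relative motions satisfy $\sum Q_e(\zeta_e)\le1$. Subtract a common element of $\mathcal R$ so that $V'$ vanishes on one bottom disk.

Across every gap of width $\delta$ we have $|\zeta_e|\lesssim\tau_0$. So $V'=O(\tau_0)$ on the bottom row, and $V'=y_j+O(\tau_0)$ on $\mathcal A_j$, for some $y_j\in\mathcal R$ with $y_0=0$.

At $e=e_j$ and $e=e_j'$ we have $\operatorname{dist}(\zeta_e,Y_e)\lesssim\delta_j^{3/4}=\tau_{j-1}$. Hence there are $y\in Y_{e_j}$ and $y'\in Y_{e_j'}$ with
$$y_j=y+O(\tau_{j-1}),\qquad y_j-y_{j-1}=y'+O(\tau_{j-1}).$$
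If $|y_{j-1}|\lesssim\tau_{j-1}$, then $|y-y'|\lesssim\tau_{j-1}$. By (6.3),
$$|y|=|\Pi_j(y-y')|\lesssim\tau_{j-1}/\theta_j=\tau_j.$$
By induction $|y_j|\lesssim\tau_j$ for all $j$, so $|V'|_{\mathcal P}\lesssim\tau_k$.

Together with Lemma 5, this gives $|V(v)|_{\mathcal P}\lesssim\tau_k\|v\|$. Taking $g=v$ in (3.1) proves (6.6).

**Step 4: the pressure.** In the coordinates of the neck $e_0$ we have $IW=\chi w_0$ and $w_0=\tau_0|x|^2$.

Let $\eta(x_1)$ be a standard cutoff, equal to $1$ for $|x_1|\le\varepsilon^{-2}\sqrt\delta$ and to $0$ for $|x_1|\ge2\varepsilon^{-2}\sqrt\delta$. Define the vector field
$$\varphi=\nabla^\perp(IW)-\eta\,w_0\nabla^\perp\chi,$$
where the last term is supported in this neck. Since $\nabla\chi=0$ on the walls, $\varphi$ is a compactly supported $H^1$ field that is rigid on every particle. The particles are free of force and torque, so
$$\int2\mu\,\mathcal E(u):\mathcal E(\varphi)=\int_\Omega p\operatorname{div}\varphi.\tag{6.7}$$

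In the neck, $\varphi=\chi\nabla^\perp w_0+(1-\eta)w_0\nabla^\perp\chi$. Therefore
$$|\nabla\varphi|\lesssim\tau_0\big(h^{-1/2}+h^{-1}\mathbf 1_{\{|x_1|\ge\varepsilon^{-2}\sqrt\delta\}}\big),\qquad\int_{G_{e_0}}|\nabla\varphi|^2\lesssim\tau_0^2+\varepsilon^2.$$
With (6.4) and (2.1), this gives $\|\mathcal E(\varphi)\|_{L^2}\lesssim\varepsilon$ for small $\delta$.

Insert $f=f^{\mathcal P}+v$ in the left side of (6.7). By (3.2), the welded part contributes $-L(W)+O(\tau_0)$. By (6.6), the correction contributes $O(\varepsilon\tau_k)$. Since $\tau_0=o(\tau_k)$, inequality (6.5) allows us to fix $\varepsilon$ so small that
$$\Big|\int_\Omega p\operatorname{div}\varphi\Big|\ge\tfrac12c_0\tau_k$$
for all small $\delta$.

The function $\operatorname{div}\varphi=-\nabla(\eta w_0)\cdot\nabla^\perp\chi$ has mean zero and is bounded by $C\tau_0h^{-1/2}$. It is supported in the part of the neck where $|x_1|\le2\varepsilon^{-2}\sqrt\delta$. Its $L^1$ norm is thus at most $C_\varepsilon\tau_0\delta=C_\varepsilon\delta^{5/4}$. It follows that
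$$\operatorname{osc}_{G_{e_0}}p\gtrsim\delta^{-5/4}\tau_k\approx\delta^{-\frac54+\frac1{4\cdot3^k}}.$$

**Step 5: the gradient.** Let $\zeta$ be the relative motion of the solution across $e_0$. The last estimate and (2.5) give $Q_{e_0}(\zeta)^{1/2}\gtrsim\tau_k$.

The region $G_{e_0}(\sqrt\delta)$ has area $\approx\delta^{3/2}$. So (2.2) gives $Q_{e_0}(\zeta)^{1/2}\lesssim\delta^{3/4}(\|\nabla u\|_\infty+1)$. Hence
$$\|\nabla u\|_\infty\gtrsim\delta^{-3/4}\tau_k\approx\delta^{-\frac34+\frac1{4\cdot3^k}}.$$
This completes the proof of Theorem 1. ∎
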